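\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem \ref{main}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nbhd}{\operatorname{Nb}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\So}{\mathring{S}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Unknot closures of 1-tangles via Dehn filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taylor proved that a nontrivial arc in an unknotted solid torus in $S^3$ can be completed to the unknot by at most two arcs in the complementary solid torus, and that two such arcs have wrapping index one. We give a short proof. We cut the boundary of the exterior of the arc into two pairs of pants and glue them to each other. A question about 2-handle additions then becomes a question about one Dehn filling, which we settle by counting Euler characteristic along a hierarchy constructed by Gabai. The proof uses neither band-taut sutured manifolds, nor results on band sums, nor the Bleiler--Scharlemann theorem.
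\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a torus splitting $S^3$ into solid tori $V$ and $W$, and fix a properly embedded arc $\psi\subset V$. The pair $(V,\psi)$ is a \emph{1-tangle}. Each properly embedded arc $\phi\subset W$ with the same endpoints as $\psi$ determines a knot $K(\phi)=\psi\cup\phi$, called a \emph{closure}. Two such arcs are \emph{equivalent} if they are isotopic in $W$ relative to their endpoints. An arc in $V$ or $W$ is \emph{trivial} if it can be isotoped there into $S$ relative to its endpoints. When $\phi_1$ is trivial, the \emph{wrapping index} $\omega(\phi_1,\phi_2)$ is the least number of points in which an arc equivalent to $\phi_2$ meets a meridian disc of $W$ that misses $\phi_1$. We give a new proof of the main theorem of \cite{T-closures}:

\begin{theorem}[Taylor]\label{main}
Assume that $\psi$ is nontrivial. The arcs $\phi\subset W$ for which $K(\phi)$ is the unknot are all trivial, and they fall into at most two equivalence classes. If $\phi_1$ and $\phi_2$ are inequivalent arcs of this kind, then $\omega(\phi_1,\phi_2)=1$.
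\end{theorem}

The proof in \cite{T-closures} divides into three cases. One uses the theorem of Bleiler and Scharlemann on unknot closures of 2-tangles \cite{BS}, and another uses Scharlemann's theorem on band sums \cite{S-band}. The third uses Taylor's 2-handle addition theorem \cite[Theorem 10.7]{T-band}, for which the theory of band-taut sutured manifolds was developed. Theorem \ref{main} can also be deduced from \cite[Corollary 6.2]{T-compare}, which contains our Proposition \ref{disjoint}, but that corollary rests on the same 2-handle addition theorem.

Our proof has one case and uses none of these results. Beyond textbook topology of surfaces and 3-manifolds, we quote Jaco's handle addition lemma, which \cite{T-closures} also uses, and Gabai's construction of a sutured hierarchy avoiding a boundary torus (Theorem \ref{gabai}). Neither gives a bound on intersection numbers; the bound we need is proved here.

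The idea is as follows. Each unknot closure determines a curve on the genus two boundary of the exterior $N$ of $\psi$, and it suffices to show that any two of these curves, $a$ and $b$, can be made disjoint. If they cannot, the first unknot supplies a planar surface $P\subset N$ whose boundary crosses $b$ many times. We extend $b$ to a pants decomposition of $\partial N$. Essential arcs in a pair of pants are determined by the numbers of their endpoints, so we can glue the two pairs of pants \emph{to each other} in such a way that $P$ closes up. The resulting manifold has three boundary tori, and the second unknot shows that filling it along $b$ gives $T^2\times I$ and lowers the Thurston norm. The closed-up surface turns out to cross $b$ too often for this to be possible.

This gluing appears to be the new step, and the other steps have precedents. The passage to $N$, the choice of pants decomposition and the count in Section \ref{sec:waves} follow Taylor \cite{T-compare, T-closures}. The inequality in Section \ref{sec:index} is a form of a theorem of Lackenby \cite[Theorem 1.4]{L}, which was the model for Taylor's 2-handle addition theorem. We prove it using Scharlemann's index \cite[Section 7]{S-sutured}. Gluing the two halves of the boundary of a sutured manifold is familiar in other settings \cite{Ni, KM}, and in Floer theory it is used to express 2-handle additions as surgeries \cite{BaSi}.

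\subsection{Notation}

Manifolds are compact and, except for the surface $\overline P$ of Section \ref{sec:glue}, orientable. We write $I=[0,1]$, and $\nbhd(X)$ for an open regular neighborhood of $X$. For a simple closed curve $c\subset\partial X$, the manifold $X[c]$ is obtained by attaching a 2-handle along $c$. If $c$ lies on a torus, $X(c)$ is the Dehn filling along $c$. Algebraic intersection numbers are written $c\cdot c'$. A \emph{longitude} of a solid torus is a curve on its boundary meeting a meridian once. A surface in $X$ is \emph{norm-minimizing} if it realizes the Thurston norm of its class in $H_2(X,\partial X)$.

\subsection{Outline}

Section \ref{sec:tangles} passes from arcs in $W$ to curves on $\partial N$. Section \ref{sec:waves} constructs the planar surface and Section \ref{sec:glue} performs the gluing. Section \ref{sec:index}, which is independent of the earlier sections, proves the inequality. Section \ref{sec:proof} combines them.

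\section{1-tangles}\label{sec:tangles}

We assume throughout that $\psi$ is nontrivial and has an unknot closure. Put $N=V\setminus\nbhd(\psi)$ and $\So=S\cap N$. Let $\mu\subset\partial N$ be a meridian of $\psi$, that is, a core of the annulus $\partial N\setminus\So$.

\begin{theorem}[Jaco {\cite[Theorem 2]{J}}]\label{jaco}
Let $X$ be an irreducible 3-manifold with compressible boundary, and let $c\subset\partial X$ be a simple closed curve such that $\partial X\setminus c$ is incompressible. Then $X[c]$ has incompressible boundary.
\end{theorem}

\begin{lemma}\label{basic}
Suppose that $K(\phi)$ is the unknot. Then:
\begin{enumerate}
\item $\phi$ is trivial and misses some meridian disc of $W$;
\item for any such disc $D$, the arc $\phi$ is unknotted in the ball $W\setminus\nbhd(D)$, and $N[\partial D]$ is a solid torus having $\mu$ as a longitude;
\item $N$ is irreducible and $\partial N$ is incompressible.
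\end{enumerate}
\end{lemma}

\begin{proof}
Let $(X,\alpha)$ be either $(V,\psi)$ or $(W,\phi)$, and suppose that $\So$ has a compressing disc $D$ in $X\setminus\nbhd(\alpha)$. If $\partial D$ bounds a disc $E\subset S$, then $E$ contains both endpoints of $\alpha$, since the sphere $D\cup E$ meets $K(\phi)$ an even number of times. In that case $D$ cuts off a ball containing $\alpha$. Otherwise $D$ is a meridian disc. Either way, some meridian disc of $X$ misses $\alpha$. Cutting $X$ along any such disc gives a ball, in which $\alpha$ is unknotted because the unknot has no knotted summand. Hence $\alpha$ is trivial.

Since $\psi$ is nontrivial, $\So$ is therefore incompressible in $N$. But $\pi_1(\So)$ cannot inject into the cyclic group $\pi_1(S^3\setminus K(\phi))$, so $\So$ compresses in $W\setminus\nbhd(\phi)$. This proves (1) and the first part of (2). The exterior of an unknotted arc in a ball is a thickened annulus, so $N[\partial D]$ is the exterior of $K(\phi)$ up to a collar. This completes (2).

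As a submanifold of $S^3$ with connected boundary, $N$ is irreducible. The surface $\partial N\setminus\mu$ is incompressible and $N[\mu]=V$ has compressible boundary, so $\partial N$ is incompressible by Theorem \ref{jaco}.
\end{proof}

With $D$ as in Lemma \ref{basic}, we call $\partial D\subset\So$ an \emph{unknotting curve} for $\phi$. It is a longitude of $V$. An isotopy of this curve in $\So$ extends over $W$ and replaces $\phi$ by an equivalent arc.

\begin{lemma}\label{wrap}
Let $a_1,a_2$ be unknotting curves for inequivalent arcs $\phi_1,\phi_2$. Then $a_1$ and $a_2$ are not isotopic in $\So$. If they are disjoint, then $\omega(\phi_1,\phi_2)=1$.
\end{lemma}

\begin{proof}
Write $a_i=\partial D_i$, with $D_i$ missing $\phi_i$. If the curves were isotopic, we could arrange that $D_1=D_2$. The two arcs would then be unknotted in the same ball, hence equivalent. For the same reason $\omega(\phi_1,\phi_2)\neq0$.

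If $a_1$ and $a_2$ are disjoint, it follows that they cut $S$ into two annuli, each containing one point of $\partial\psi$. Join these points by an arc in $S$ that misses $a_2$ and crosses $a_1$ once, and push its interior slightly into $W$. The result meets $D_1$ once. It is unknotted in $W\setminus\nbhd(D_2)$, so it is equivalent to $\phi_2$.
\end{proof}

\section{Waves and a planar surface}\label{sec:waves}

In this section and the next, $a$ and $b$ are unknotting curves that meet minimally in $\So$ and are not disjoint. They meet minimally in $\partial N$ as well, since a bigon cannot contain $\mu$. They are isotopic in $S$, so $a\cdot b=0$.

\begin{lemma}\label{pants}
There is a curve $b'\subset\So$, disjoint from $b$, such that $|a\cap b'|<|a\cap b|$ and $\Gamma=b\cup b'\cup\mu$ cuts $\partial N$ into two pairs of pants, each adjacent to all three curves.
\end{lemma}

\begin{proof}
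Cut $S$ along $b$ to obtain an annulus with boundary $b_+\cup b_-$. As $a$ crosses $b$ in both directions, it contains an arc of this annulus with both ends on $b_+$ and another with both ends on $b_-$. These cut off disjoint discs $E_+$ and $E_-$. By minimality each disc contains a point of $\partial\psi$, so each contains exactly one. Take $b'$ to be the frontier of a regular neighborhood of $b_+\cup E_+$.
\end{proof}

Fix a hyperbolic metric on $\partial N$. From now on we take essential curves on $\partial N$ to be geodesics, with parallel copies pushed slightly apart, so that all intersections are minimal. Let $A_b$, $A_{b'}$, $A_\mu$ be thin annuli about the curves of $\Gamma$, and let $Y_+$ and $Y_-$ be the complementary pairs of pants.

A \emph{wave} is an essential arc in $Y_+$ or $Y_-$ with both ends on $A_b$. Since $|a\cap b|>|a\cap(b'\cup\mu)|$, the curve $a$ contains a wave in each of $Y_\pm$. A wave cuts its pair of pants into two annuli, so:
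\begin{equation}\label{wave}
\text{an essential arc in $Y_\pm$ that misses a wave in $Y_\pm$ has at least one end on $A_b$.}
\end{equation}

Write $N[a]=N\cup C$, where $C$ consists of an outer collar of $\partial N$ and the 2-handle. The curve $a$ bounds a disc $D_a\subset C$, and cutting $C$ along $D_a$ gives $T^2\times I$. Call a simple closed curve in $\partial N$ \emph{dead} if it is null-homotopic in $C$, and \emph{live} otherwise. A dead curve is homologous in $\partial N$ to a multiple of $a$.

\begin{lemma}\label{dead}
Every essential dead curve $c$ contains a wave in $Y_+$.
\end{lemma}

\begin{proof}
We first show that $c$ does not cross $a$. Cut $\partial N$ along $a$ to obtain a torus with two holes $a_\pm$. By Dehn's lemma $c$ bounds a disc in $C$, which we may take to meet $D_a$ only in arcs. If $c$ crosses $a$, an outermost subdisc provides an arc $\alpha\subset c$ with both ends on one hole, say $a_+$, which together with an arc of $a_+$ bounds a disc in the torus. There are no bigons, so this disc contains the hole $a_-$, and every arc of $c$ leaving $a_-$ ends on $a_+$. Counting the ends of $\alpha$ as well, $c$ has more ends on $a_+$ than on $a_-$, which is absurd.

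Thus $c$ lies in the holed torus, and it bounds a disc when the holes are filled. It is therefore parallel to $a$ or separating in $\partial N$. In particular it is not parallel to a curve of $\Gamma$, so it crosses $\Gamma$. By \eqref{wave}, each arc of $c\cap Y_\pm$ has an end on $A_b$.

Suppose that $c$ has no wave in $Y_+$. Then $|c\cap b|=|c\cap(b'\cup\mu)|$, so it has no wave in $Y_-$ either. Hence $c$ crosses $b$ and $b'\cup\mu$ alternately. It also visits $Y_+$ and $Y_-$ alternately, so it always crosses $b$ in the same direction. But $c\cdot b$ is a multiple of $a\cdot b=0$, a contradiction.
\end{proof}

\begin{lemma}\label{planar}
There is a connected, incompressible, $\partial$-incompressible planar surface $P\subset N$, not a disc, such that
\begin{equation}\label{count}
e-\chi(P)<|\partial P\cap b|,
\end{equation}
where $e$ is the number of arcs of $\partial P\cap Y_+$.
\end{lemma}

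\begin{proof}
Consider connected planar surfaces, properly embedded in $N$, with exactly one live boundary curve. We obtain one by intersecting $N$ with a meridian disc of $N[a]$ that meets the 2-handle in copies of its core. Its outer boundary curve is live because it has algebraic intersection number $\pm1$ with $\mu$. Among all such surfaces, let $P$ have the fewest boundary curves.

Every boundary curve of $P$ is essential, since otherwise we could cap one off. By Lemma \ref{basic}(3), $P$ is not a disc. If $P$ were compressible, we could compress it and keep the component containing the live curve.

Suppose that $P$ can be $\partial$-compressed along an essential arc. If the arc joins two different boundary curves, they are replaced by their band sum. One of the two is dead, so the band sum is homotopic in $C$ to the other, and we contradict minimality. If the arc joins a curve $c$ to itself, we obtain planar surfaces $P'$ and $P''$, each with fewer boundary curves than $P$, and $c$ is a band sum of curves $c'\subset\partial P'$ and $c''\subset\partial P''$. Choose the labels so that all curves of $\partial P''\setminus c''$ are dead. If $c''$ is live, then $P''$ contradicts minimality. If $c''$ is dead, then $c'$ is homotopic in $C$ to $c$, and $P'$ contradicts minimality.

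It remains to count. Let $p\geq1$ be the number of dead curves in $\partial P$, so that $\chi(P)=1-p$. By Lemma \ref{dead}, at least $p$ of the $e$ arcs in $Y_+$ are waves. By \eqref{wave}, each of the others has an end on $A_b$. Hence $|\partial P\cap b|\geq e+p>e-\chi(P)$.
\end{proof}

\section{Converting 2-handle additions to Dehn fillings}\label{sec:glue}

Up to isotopy, a system of disjoint essential arcs in a pair of pants is determined by the number of its endpoints on each boundary circle. These numbers agree for $\partial P\cap Y_+$ and $\partial P\cap Y_-$. So there is an orientation-reversing homeomorphism $Y_+\to Y_-$ that matches the two ends of each of $A_b$, $A_{b'}$, $A_\mu$ and carries $\partial P\cap Y_+$ to $\partial P\cap Y_-$.

Glue $Y_+$ to $Y_-$ by this map. We obtain an orientable 3-manifold $M$ containing a pair of pants $Y$, the common image of $Y_\pm$. The annuli $A_b$, $A_{b'}$, $A_\mu$ become the boundary tori $T$, $T_{b'}$, $T_\mu$ of $M$. By Lemma \ref{basic}(3), $Y$ is incompressible and $M$ is irreducible. Since $M$ is not a solid torus, $\partial M$ is incompressible.

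The surface $P$ becomes a connected, properly embedded surface $\overline P\subset M$ with $\chi(\overline P)=\chi(P)-e<0$. It may be one-sided, so we use instead the frontier $F$ of its regular neighborhood. This is an orientable double cover of $\overline P$, made from two parallel copies of $P$. Each curve $c$ of $F\cap T$ is a union of spanning arcs of $A_b$, so it is essential in $T$ and always crosses $b$ in the same direction. Multiplying \eqref{count} by two gives
\begin{equation}\label{small}
-\chi(F)<\sum_{c\subset F\cap T}|c\cdot b|.
\end{equation}

\begin{lemma}\label{fillings}
Both $M(b)$ and $M(\mu)$ are homeomorphic to $T^2\times I$. Any submanifold of $M$ bounded by $T$ and a torus in the interior of $M$ is a product $T\times I$.
\end{lemma}

\begin{proof}
In either filling, $Y$ caps off to an annulus. Cutting along this annulus gives $N[b]$ in the first case and $N[\mu]=V$ in the second. Each is a solid torus on which the two copies of the annulus are longitudinal, with cores parallel to $\mu$ and to $b$ respectively. So each filling is an orientable annulus bundle over the circle with two boundary components, that is, $T^2\times I$.

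A torus that cobounds a submanifold of $M$ with $T$ is homologically nontrivial in $M(\mu)\cong T\times I$. It is therefore incompressible there, and it cuts $T\times I$ into two products.
\end{proof}

\begin{lemma}\label{drop}
There is a connected, nonseparating, incompressible, norm-minimizing surface $\Sigma\subset M$ that misses $T$ and is not norm-minimizing in $M(b)$.
\end{lemma}

\begin{proof}
The core $k$ of the filling solid torus meets the capped-off $Y$ once, so it is primitive in the homology of $M(b)\cong T^2\times I$. Let $Z$ be a vertical annulus whose core is homologous to $k$. We may assume that each curve of $\partial Z$ meets $\partial Y$ once. Since $k\cdot Z=0$, tubing $Z$ along $k$ gives an oriented surface in $M$ with boundary $\partial Z$. Let $\Sigma$ be a norm-minimizing representative of its class in $H_2(M,\partial M)$.

After capping off inessential boundary curves and joining oppositely oriented ones by annuli, we may assume that $\partial\Sigma=\partial Z$. These two curves lie on a single component, since neither is null-homologous in $M(b)$. Closed components separate $M(b)$, hence $M$, and we discard them.

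Suppose that $\Sigma$ is an annulus. It meets $Y$ in one spanning arc and in circles that are inessential in $\Sigma$. We can remove the circles because $Y$ is incompressible. Cutting along the arc then gives a disc in $N$ whose boundary crosses $\mu$ once, contrary to Lemma \ref{basic}(3).

Thus $\chi(\Sigma)<0$. Any compression would lower its norm, so $\Sigma$ is incompressible in $M$. In $M(b)$ it is homologous to the annulus $Z$, so it is not norm-minimizing there.
\end{proof}

\begin{lemma}\label{paths}
No path in $F$ joining different curves of $F\cap T$ is homotopic in $M$, relative to its endpoints, into $T$.
\end{lemma}

\begin{proof}
In the universal cover $\widetilde N$, call a component of the preimage of either copy of $P$ a \emph{sheet}. Since $P$ is incompressible and $\partial$-incompressible, a path in $P$ that is homotopic into $\partial N$ relative to its endpoints is homotopic within $P$ into $\partial P$. (This is the loop theorem, applied to the double of $P$ in the double of $N$.) So a sheet meets each plane of $\partial\widetilde N$ in at most one line. As $\partial P$ meets $\Gamma$ minimally, this line crosses each lift of a curve of $\Gamma$ at most once. Hence:
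\begin{equation}\label{sheet}
\text{a sheet meets each lift of $Y_+$, $Y_-$ or $A_b$ in at most one arc.}
\end{equation}

The universal cover of $M$ consists of copies of $\widetilde N$, glued along lifts of $Y$ in the pattern of a tree. Let $\widetilde F$ and $\widetilde T$ be components of the preimages of $F$ and $T$. By \eqref{sheet}, a shortest chain of adjacent sheets between two sheets of $\widetilde F$ never backtracks in the tree. So $\widetilde F$ has at most one sheet in each copy of $\widetilde N$.

The plane $\widetilde T$ is a row of strips covering $A_b$, and each component of $\widetilde F\cap\widetilde T$ crosses every strip. By \eqref{sheet} there is at most one such component. A path as in the statement would lift to a path joining two components of some $\widetilde F\cap\widetilde T$.
\end{proof}

\section{An Euler characteristic inequality}\label{sec:index}

In a sutured manifold $(X,\gamma)$, the \emph{sutures} $\gamma$ are disjoint curves dividing $\partial X$ into surfaces $R_+(\gamma)$ and $R_-(\gamma)$, which lie on opposite sides of each suture. Put $R(\gamma)=\partial X\setminus\gamma$. A \emph{decomposing surface} is an oriented, properly embedded surface $\Sigma$ transverse to $\gamma$ such that:
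\begin{equation}\label{decomp}
\text{no curve of $\partial\Sigma$ lying in $R(\gamma)$ bounds a disc in $R(\gamma)$ or in $\Sigma$.}
\end{equation}
Cutting along $\Sigma$ gives a sutured manifold $(X',\gamma')$. Here $R_\pm(\gamma')$ is the union of the cut-open $R_\pm(\gamma)$ with the copy $\Sigma_\pm$ of $\Sigma$.

We use the following result of Gabai. It is \cite[Theorem 1.8]{G} together with the sequence constructed in its proof; that sequence is also stated explicitly in \cite[Section 2]{Ni}.

\begin{theorem}[Gabai]\label{gabai}
Let $M$ be a connected, irreducible 3-manifold bounded by incompressible tori, one of which is $T$. Assume that any submanifold bounded by $T$ and a torus in the interior of $M$ is a product. Let $\Sigma\subset M$ be a connected, nonseparating, incompressible, norm-minimizing surface missing $T$. Then there is a sequence of decompositions
\[
(M,\varnothing)=(M_0,\gamma_0)\overset{\Sigma}{\rightsquigarrow}(M_1,\gamma_1)\rightsquigarrow\cdots\rightsquigarrow(M_n,\gamma_n)
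\]
along surfaces missing $T$ such that:
\begin{enumerate}
\item each $(M_i,\gamma_i)$ is taut; in particular, $M_i$ is irreducible and $R(\gamma_i)$ is incompressible in $M_i$;
\item the component of $M_n$ containing $T$ is $T\times I$, with $T=T\times\{0\}$, and its sutures are a positive even number of parallel essential curves on $T\times\{1\}$;
\item $\Sigma$ is norm-minimizing in $M(r)$ for every slope $r$ on $T$ other than the slope of these sutures.
\end{enumerate}
\end{theorem}

\begin{remark}
Gabai's sutures are annuli and tori. We have shrunk the annuli to curves, counted the tori as part of $R_+$, and pushed into $R_+$ any boundary circle of a decomposing surface that lay in one of the annuli. This does not change the results of the decompositions. It could violate \eqref{decomp} only at a suture that bounds a disc. By tautness such a suture lies on a ball component, and we leave ball components undecomposed.
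\end{remark}

Fix a sequence as in Theorem \ref{gabai}. Following \cite[Section 7]{S-sutured}, the \emph{index} of a properly embedded surface $G\subset M_i$ transverse to $\gamma_i$ is
\[
\ind(G)=|\partial G\cap\gamma_i|-2\chi(G).
\]
A closed curve crosses $\gamma_i$ an even number of times. So the only connected surfaces of negative index are spheres, of index $-4$, and discs missing $\gamma_i$, of index $-2$.

\begin{definition}
The surface $G$ is \emph{good} if:
\begin{enumerate}
\item[(G1)] no component of $G$ has negative index;
\item[(G2)] the curves of $G\cap T$ are essential in $T$, and no path in $G$ joining two different ones is homotopic in $M$, relative to its endpoints, into $T$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{step}
If $i<n$ and $G\subset M_i$ is good, there is a good surface $G'\subset M_{i+1}$ with $G'\cap T=G\cap T$ and $\ind(G')\leq\ind(G)$.
\end{lemma}

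\begin{proof}
Suppose that we surger a good surface along a disc, or along a half-disc whose arc in $\partial M_i$ misses $\gamma_i\cup T$, and then delete the components of negative index. The curves on $T$ survive because $T$ is incompressible. Condition (G2) persists because a path can be pushed off the discs created by the surgery. So the result is good.

This operation does not increase the index. The surgery replaces one component by at most two, and lowers the index by $4$ for a disc and by $2$ for a half-disc. Deleting one new component restores at most this amount, since a half-disc surgery creates no sphere. Deleting both amounts to deleting the original component, whose index was nonnegative.

Let $Q\subset M_i$ be the next decomposing surface. Consider the good surfaces in general position with respect to $Q$ and $\gamma_i$ that agree with $G$ on $T$ and have index at most $\ind(G)$. Replace $G$ by one that minimizes first $|\partial G\cap\partial Q|$ and then $|G\cap Q|$. Then:
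\begin{enumerate}
\item[(i)] no circle of $G\cap Q$ bounds a disc in $Q$;
\item[(ii)] no arc of $G\cap Q$ cuts off from $Q$ a disc missing $\gamma_i$;
\item[(iii)] $\partial G$ and $\partial Q$ form no bigon in $R(\gamma_i)$.
\end{enumerate}
Otherwise we could surger along an innermost disc, surger along an outermost half-disc, or isotope $G$ across the bigon.

Let $G'$ be $G$ cut along $Q$. It satisfies (G2). Each arc of $G\cap Q$ raises the Euler characteristic by one, and each of its two endpoints creates exactly one new crossing with the sutures. Hence $\ind(G')=\ind(G)$.

It remains to check (G1). Cutting creates no spheres, so suppose that a component $D$ of $G'$ is a disc missing $\gamma_{i+1}$. By incompressibility, $\partial D$ bounds a disc $E\subset R(\gamma_{i+1})$. The copies of $\partial Q$ meet $E$ in arcs and circles, which divide it into pieces of $R(\gamma_i)$ and pieces of $Q_\pm$. There are no circles, since an innermost one would contradict \eqref{decomp}. There are no arcs, since an outermost one would contradict (ii) or (iii). So either $E\subset Q_\pm$, contradicting (i), or $E\subset R(\gamma_i)$. In the last case $D$ is a component of $G$, contradicting (G1) for $G$.
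\end{proof}

\begin{proposition}[cf.\ {\cite[Theorem 1.4]{L}}]\label{inequality}
In the setting of Theorem \ref{gabai}, let $b$ be a slope on $T$ such that $\Sigma$ is not norm-minimizing in $M(b)$. Then every good surface $F\subset M$ satisfies
\[
-\chi(F)\geq\sum_{c\subset F\cap T}|c\cdot b|.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{step} there is a good surface $G\subset M_n$ with $G\cap T=F\cap T$ and $\ind(G)\leq\ind(F)=-2\chi(F)$. Every path in $T\times I$ with ends on $T$ is homotopic into $T$ relative to its endpoints. So, by (G2), different curves $c$ of $G\cap T$ lie on different components $G_c$ of $G$.

The rest of $\partial G_c$ lies on $T\times\{1\}$ and, suitably oriented, is homologous to $c$. It is therefore nonempty, so $\chi(G_c)\leq0$. By Theorem \ref{gabai}, the torus $T\times\{1\}$ carries at least two sutures, and they have slope $b$. Each is crossed by $\partial G_c$ at least $|c\cdot b|$ times. Thus $\ind(G_c)\geq2|c\cdot b|$. The other components of $G$ have nonnegative index, and summing gives the result.
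\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Recall what is to be shown.

\begin{maintheorem}
Assume that $\psi$ is nontrivial. The arcs $\phi\subset W$ for which $K(\phi)$ is the unknot are all trivial, and they fall into at most two equivalence classes. If $\phi_1$ and $\phi_2$ are inequivalent arcs of this kind, then $\omega(\phi_1,\phi_2)=1$.
\end{maintheorem}

\begin{proposition}\label{disjoint}
Any two unknotting curves can be isotoped in $\So$ to be disjoint.
\end{proposition}

\begin{proof}
Suppose that $a$ and $b$ cannot be made disjoint, and construct $M$ and $F$ as in Sections \ref{sec:waves} and \ref{sec:glue}. By Lemmas \ref{fillings} and \ref{drop}, Proposition \ref{inequality} applies to $M$ and the slope $b$. Every component of $F$ has negative Euler characteristic, so Lemma \ref{paths} shows that $F$ is good. The inequality of Proposition \ref{inequality} now contradicts \eqref{small}.
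\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every arc giving the unknot is trivial by Lemma \ref{basic}. By Proposition \ref{disjoint} and Lemma \ref{wrap}, two inequivalent such arcs have wrapping index one.

Suppose that there were three pairwise inequivalent such arcs. By the same two results, their unknotting curves would be represented by three distinct, disjoint geodesics in $\So$. These would cut the torus $S$ into three annuli. No two of the curves are isotopic in $\So$, so each annulus would contain an endpoint of $\psi$. But $\psi$ has only two endpoints.
\end{proof}

\end{document}
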